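\documentclass[10pt]{article}
\usepackage[totalwidth=15cm,totalheight=21cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\LCCM}{\textsc{List Coloring Clique Modulator}}
\newcommand{\PCECM}{\textsc{Pre-Coloring Extension Clique Modulator}}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\problembox}[3]{\begin{center}\fbox{\parbox{0.94\textwidth}{%
#1 parameterized by $k$\\[3pt]
\textit{Input:} #2\\
\textit{Problem:} #3}}\end{center}}

\title{List Coloring with a Clique Modulator\\ by Counting Independent Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gutin, Majumdar, Ordyniak and Wahlstr\"om (SIAM J. Discrete Math. 2021) proved that \textsc{List Coloring} has a randomized $\bigoh^*(2^k)$-time algorithm on graphs that become cliques after $k$ vertices are deleted. We give a short elementary proof of this theorem. Once the clique is enlarged so that it must use every color, the answer is given by a signed sum of $2^k$ integer determinants whose entries are random multiples of numbers of independent sets. A direct count and a two-term recurrence take the place of the polynomial sieve and the fast zeta transforms of the original proof. By a separate short argument, we also reduce their kernel for \textsc{Pre-Coloring Extension} from $3k$ to $2k$ vertices.
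\end{abstract}

\section{Introduction}

Coloring problems tend to be easy on complete graphs, and one may ask how far from a complete graph they remain so. A natural measure of distance is the size of a \emph{clique modulator}, that is, of a set $D\subseteq V(G)$ such that every two vertices outside $D$ are adjacent. Cai~\cite{Cai} proved that \textsc{Coloring} is fixed-parameter tractable for this parameter, and Golovach et al.~\cite{GPS} asked about the two generalizations below. As usual, a coloring is \emph{proper} if adjacent vertices get different colors. A \emph{proper list coloring} must in addition give each vertex $v$ a color from its list $L(v)$.

\problembox{\LCCM}{A graph $G$ with color lists $L(v)$, $v\in V(G)$, and a clique modulator $D$ with $|D|=k$.}{Decide whether $G$ has a proper list coloring.}

\problembox{\PCECM}{A graph $G$, a clique modulator $D$ with $|D|=k$, a set $Q$ of colors, and a map $\lambda_P\colon W\to Q$ on some $W\subseteq V(G)$.}{Decide whether some proper coloring $V(G)\to Q$ agrees with $\lambda_P$ on $W$.}

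Gutin et al.~\cite{GMOW} settled both questions. Their main theorem (Theorem~2 of the 2019 arXiv version) is a randomized $\bigoh^*(2^k)$-time algorithm for \LCCM. They apply inclusion--exclusion to a determinant. Since a color class may or may not meet the clique, their matrix has additional rows and columns for the vertices of $D$ and three kinds of entries, and an ordering of $V(G)$ decides which row represents each class. The entries are polynomials with up to $2^k$ terms in $k$ auxiliary variables. The determinant is sieved for monomials that contain all of these variables, and each entry is tabulated by its own fast zeta transform.

Banik et al.~\cite{BKR} adapted this construction to other coloring problems. Akmal and Koana~\cite{AK} obtained the same running time for \textsc{Coloring} when $G-D$ has no independent set of size three. This gives a second proof of the theorem, as lists can be encoded by adding a clique of colors. Their proof guesses how many color classes there are of each type, and evaluates a Pfaffian over a quotient ring by means of division-free circuits and fast subset convolution.

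In Section~\ref{sec:list} we prove the theorem of Gutin et al.\ from scratch. We keep their idea of an inclusion--exclusion sum of determinants, but two observations remove the machinery around it. First, the clique can be enlarged until \emph{every} color class meets it exactly once. Then $D$ needs no rows or columns, and there are no cases to distinguish. Second, the subsets of $D$ that may share a given color with a given clique vertex are just the independent sets of one induced subgraph, and only their \emph{number} matters. So the auxiliary variables disappear, and all matrices are read from a single table of integers.

What remains is a combination of two classical arguments, one for each extreme case of the problem. For $D=\emptyset$ our algorithm is the determinant test for bipartite matchings of Edmonds~\cite{Edmonds} and Lov\'asz~\cite{Lovasz}. For $D=V(G)$ it amounts to the coloring algorithm of Bj\"orklund et al.~\cite{BHK}, from which we take both the counting of covers by independent sets and the recurrence for the table.

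In Section~\ref{sec:pre}, which is not needed for the main theorem, we turn to \PCECM. Gutin et al.\ obtained a kernel with $3k$ vertices from four reduction rules. We get $2k$ vertices from two known steps: the contraction of pre-colored classes (see Hujter and Tuza~\cite{HT}) and the crown reduction of Chor et al.~\cite{CFJ}. Section~\ref{sec:conc} closes with a question about randomness.

\section{Preliminaries}

\subsection{Graphs and Matchings}

Graphs are finite and simple. We write $N[v]$ for the set consisting of $v$ and its neighbors, $G[X]$ for the subgraph induced by $X$, and $\chi(G)$ for the chromatic number. The empty set counts as independent. The next fact is used only in Section~\ref{sec:pre}.

\begin{proposition}[K\H{o}nig's theorem; see \cite{book}]\label{pro:konig}
In a bipartite graph one can find in polynomial time a matching $M$ and a vertex cover $Z$ that consists of exactly one endpoint of each edge of $M$.
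\end{proposition}

\subsection{Parameterized Complexity}

The notation $\bigoh^*$ hides factors polynomial in the input size. Our randomized algorithm always rejects no-instances and accepts yes-instances with probability at least $1/2$; running it $t$ times lowers the error to $2^{-t}$. A \emph{kernel} is a polynomial-time algorithm that outputs an equivalent instance whose size is bounded by a function of the parameter. See~\cite{book} for background.

\section{List Coloring Clique Modulator}\label{sec:list}

We use two standard facts. One is that Gaussian elimination computes the determinant of an integer matrix in polynomial time~\cite{Edmonds}. The other is the following lemma.

\begin{lemma}[Schwartz~\cite{Schwartz}, Zippel~\cite{Zippel}]\label{lem:sz}
Let $P$ be a nonzero real polynomial of total degree at most $m$. If its variables get independent uniformly random values from $\{1,\dots,2m\}$, then $P$ evaluates to zero with probability at most $1/2$.
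\end{lemma}

\subsection{The matrices}

Let $C=V(G)\setminus D$, let $T$ be the union of all lists, and let $m=|T|$. If $|C|>m$, we reject. Otherwise we add $m-|C|$ new vertices to the clique $C$, each with list $T$ and with no neighbor in $D$. This does not change the answer, because a proper list coloring of the old graph leaves $m-|C|$ colors unused on $C$, one for each new vertex. From now on, then, $|C|=|T|=m$.

For $X\subseteq D$, let $i(X)$ be the number of independent sets of $G[X]$. For $v\in C$ and $\ell\in T$, put
\[
D_{v\ell}=\{\,d\in D \mid \ell\in L(d)\text{ and } vd\notin E(G)\,\},
\]
and let $y_{v\ell}$ be a variable if $\ell\in L(v)$ and $0$ otherwise. Fix orderings of $C$ and $T$, and define $m\times m$ matrices $A_X$ and a polynomial $P$ by
\[
A_X[v,\ell]=y_{v\ell}\cdot i(X\cap D_{v\ell}),
\qquad\qquad
P=\sum_{X\subseteq D}(-1)^{|D\setminus X|}\det A_X .
\]

\begin{lemma}\label{lem:main}
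$G$ has a proper list coloring if and only if $P$ is not the zero polynomial.
\end{lemma}

\begin{proof}
The proper list colorings of $G[C]$ are the bijections $\pi\colon C\to T$ with $\pi(v)\in L(v)$ for all $v$. Expanding the determinants gives a sum over exactly these $\pi$:
\begin{equation}\label{eq:expand}
P=\sum_{\pi}\sgn(\pi)\,c(\pi)\prod_{v\in C}y_{v\pi(v)},
\qquad\text{where}\quad
c(\pi)=\sum_{X\subseteq D}(-1)^{|D\setminus X|}\prod_{v\in C}i(X\cap D_{v\pi(v)}).
\end{equation}
Different $\pi$ have different monomials. So it suffices to show that $c(\pi)\neq0$ if and only if $\pi$ extends to a proper list coloring of $G$.

Consider the tuples $(S_v)_{v\in C}$ of independent sets $S_v\subseteq D_{v\pi(v)}$. The last product in~\eqref{eq:expand} counts those whose union lies in $X$. A tuple with union $U$ therefore contributes $\sum_{U\subseteq X\subseteq D}(-1)^{|D\setminus X|}$ to $c(\pi)$, which is $1$ if $U=D$ and $0$ otherwise. Thus $c(\pi)$ is the number of tuples that cover $D$.

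If $\pi$ extends, let $S_v$ be the set of vertices of $D$ that get color $\pi(v)$. These sets form such a tuple, and they cover $D$ since $\pi$ uses every color. Conversely, given a tuple that covers $D$, color each $d\in D$ with $\pi(v)$ for some $v$ such that $d\in S_v$. The class of color $\pi(v)$ then lies in $S_v\cup\{v\}$, an independent set whose members all have $\pi(v)$ in their lists.
\end{proof}

\subsection{The algorithm}

\begin{theorem}[Gutin et al.~\cite{GMOW}]\label{thm:main}
There is a randomized $\bigoh^*(2^k)$-time algorithm for \LCCM.
\end{theorem}

\begin{proof}
An independent set either avoids a vertex $d$, or contains $d$ and none of its neighbors. Hence
\[
i(\emptyset)=1,\qquad i(X)=i(X\setminus\{d\})+i(X\setminus N[d])\quad\text{for } d\in X,
\]
and we can tabulate $i(X)$ for all $X\subseteq D$ with fewer than $2^k$ additions. Give the variables independent uniformly random values from $\{1,\dots,2m\}$, evaluate $P$ from its definition, and accept if the result is nonzero. This takes $2^k$ determinants of $m\times m$ matrices with integer entries between $0$ and $2m\cdot2^k$, so the total time is $\bigoh^*(2^k)$. By Lemma~\ref{lem:main}, a no-instance is always rejected. Since $P$ has degree at most $m$, Lemmas~\ref{lem:sz} and~\ref{lem:main} show that a yes-instance is accepted with probability at least $1/2$.
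\end{proof}

\section{A Smaller Kernel for Pre-Coloring Extension Clique Modulator}\label{sec:pre}

We first get rid of the pre-coloring.

\begin{lemma}\label{lem:contract}
In polynomial time we can either reject the instance or construct a graph $G'$, with a clique modulator $D'$ of size at most $k$, such that $\lambda_P$ extends if and only if $\chi(G')\le|Q|$.
\end{lemma}

\begin{proof}
Reject if two adjacent vertices have the same pre-color. Otherwise merge each nonempty set $\lambda_P^{-1}(q)$ into one vertex $w_q$, and make the vertices $w_q$ pairwise adjacent. Call the result $G'$. The proper extensions of $\lambda_P$ correspond to the proper colorings $V(G')\to Q$ that give each $w_q$ the color $q$. Any proper coloring $V(G')\to Q$ takes this form after a permutation of $Q$, since the $w_q$ form a clique. Finally, the image of $V(G)\setminus D$ in $G'$ is a clique, and we let $D'$ consist of the at most $k$ other vertices.
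\end{proof}

\begin{theorem}\label{thm:kernel}
\PCECM{} has a kernel with at most $2k$ vertices.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:contract} and let $C'=V(G')\setminus D'$. Take $M$ and $Z$ from Proposition~\ref{pro:konig} for the bipartite graph formed by the non-edges of $G'$ between $C'$ and $D'$. Put $A=C'\setminus Z$, $B=D'\cap Z$ and $H=G'-(A\cup B)$. The vertex set of $H$ is $(C'\cap Z)\cup(D'\setminus Z)$, and $M$ matches the first part into the second. So $H$ has at most $2k$ vertices.

We claim that $\chi(G')=|A|+\chi(H)$. Every vertex of the clique $A$ is adjacent to all of $H$, because $C'$ is a clique and $Z$ covers the non-edges between $C'$ and $D'$. Hence $\chi(G')\ge|A|+\chi(H)$. On the other hand, $M$ matches $B$ into $A$ along non-edges, so $|A|$ colors suffice for $A\cup B$. This proves the claim.

Reject if $|Q|<|A|$. Otherwise output $H$ with the modulator $D'\setminus Z$, the empty pre-coloring, and $\min\{|Q|-|A|,\,2k\}$ colors.
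\end{proof}

\section{Conclusions}\label{sec:conc}

We have derived the $\bigoh^*(2^k)$ bound of Gutin et al.\ from the single identity~\eqref{eq:expand}, and lowered their kernel for pre-coloring extension to $2k$ vertices. We have not revisited their results on lists of size $n-k$.

Randomness serves only to detect a bijection $\pi$ with $c(\pi)\ne0$. For \PCECM{} it can be avoided: after Lemma~\ref{lem:contract} all lists equal $Q$, so by symmetry it is enough to compute $c(\pi)$ for one $\pi$, which takes deterministic time $\bigoh^*(2^k)$. We do not know whether the same bound can be achieved deterministically for arbitrary lists.

\begin{thebibliography}{99}

\bibitem{AK} S.~Akmal and T.~Koana. Graph coloring below guarantees via co-triangle packing. In \emph{ISAAC 2025}, LIPIcs 359, article 5. arXiv:2509.12347.

\bibitem{BKR} A.~Banik, P.~N. Kasthurirangan and V.~Raman. Dominator coloring and CD coloring in almost cluster graphs. In \emph{WADS 2023}. arXiv:2210.17321.

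\bibitem{BHK} A.~Bj\"orklund, T.~Husfeldt and M.~Koivisto. Set partitioning via inclusion-exclusion. \emph{SIAM J. Comput.} 39(2):546--563, 2009.

\bibitem{Cai} L.~Cai. Parameterized complexity of vertex colouring. \emph{Discrete Appl. Math.} 127(3):415--429, 2003.

\bibitem{CFJ} B.~Chor, M.~Fellows and D.~Juedes. Linear kernels in linear time, or how to save $k$ colors in $O(n^2)$ steps. In \emph{WG 2004}, LNCS 3353, pages 257--269.

\bibitem{book} M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{Edmonds} J.~Edmonds. Systems of distinct representatives and linear algebra. \emph{J. Res. Nat. Bur. Standards} 71B:241--245, 1967.

\bibitem{GPS} P.~A. Golovach, D.~Paulusma and J.~Song. Closing complexity gaps for coloring problems on $H$-free graphs. \emph{Inf. Comput.} 237:204--214, 2014.

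\bibitem{GMOW} G.~Gutin, D.~Majumdar, S.~Ordyniak and M.~Wahlstr\"om. Parameterized pre-coloring extension and list coloring problems. \emph{SIAM J. Discrete Math.} 35(1):575--596, 2021. arXiv:1907.12061.

\bibitem{HT} M.~Hujter and Zs.~Tuza. Precoloring extension III: Classes of perfect graphs. \emph{Combin. Probab. Comput.} 5:35--56, 1996.

\bibitem{Lovasz} L.~Lov\'asz. On determinants, matchings, and random algorithms. In \emph{FCT 1979}, pages 565--574.

\bibitem{Schwartz} J.~T. Schwartz. Fast probabilistic algorithms for verification of polynomial identities. \emph{J. ACM} 27(4):701--717, 1980.

\bibitem{Zippel} R.~Zippel. Probabilistic algorithms for sparse polynomials. In \emph{EUROSAM 1979}, LNCS 72, pages 216--226.

\end{thebibliography}

\end{document}
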